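\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bp}{\boxplus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\emp}{\varnothing}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{$\Gamma$-bicategories from permutative categories of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Osorno associates a special $\Gamma$-bicategory to a strict symmetric monoidal bicategory, and so deloops the group completion of its classifying space. We give a short proof. The 1-morphisms of the bicategory are made into the objects of an ordinary permutative category, and the classical construction of Segal and May does the rest. The coherence statement that this requires is proved directly from the axioms.
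\end{abstract}

\maketitle

\section{Introduction}

The classifying space of a permutative category becomes an infinite loop space after group completion \cite{May,Seg}. In order to deloop the $K$-theory of bimonoidal categories, Osorno extended this to strict symmetric monoidal bicategories: every such bicategory $\M$ is the first level of a special $\Gamma$-bicategory \cite[Theorem 3.6]{Oso}.

The proof in \cite{Oso} builds each level by hand, followed by an inverse to the Segal map and a natural equivalence, and checks their axioms with pasting diagrams. It takes for granted that a permutation determines a unique composite of braidings. Later treatments allow all symmetric monoidal bicategories and use more machinery. Gurski and Osorno \cite{GO} prove a coherence theorem, starting from braided coherence and rewriting positive braids, and then apply a rectification theorem of \cite{CCG}. Gurski, Johnson and Osorno \cite{GJO} go through the strictification theorem of \cite{SP}, which rests on \cite{GO}. Stenzel \cite{Ste} identifies symmetric monoidal bicategories with $E_\infty$-monoids, using $\infty$-operads and the additivity theorem.

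In this paper we deduce the theorem from the one for permutative categories. Let $\cP$ be the category whose objects are words in the objects of $\M$ and whose morphisms are permutations. Let $\cQ$ be the category whose objects are the 1-morphisms between words and whose morphisms are squares with permutations as their sides. Both are permutative, so the classical construction $K_n$ applies to the source and target functors and gives
$$K_n\cQ\rightrightarrows K_n\cP.$$
The fibers of this pair are the categories of morphisms of the $n$th bicategory. Its composition and its axioms come from the functoriality of $K_n$, and the Segal condition comes from the classical one. The only two-dimensional work is to control the sides of the squares, which we do by an induction with three cases and some cocycle identities. We use no result of \cite{Oso}, no rectification theorem, and no previously known coherence theorem for braided or symmetric monoidal bicategories.

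\subsection{Organization}

Section \ref{back} recalls what we need about bicategories and $\Gamma$-spaces. Section \ref{results} states the theorem and the coherence statement, which are proved in Sections \ref{proofmain} and \ref{proofcoh} respectively. Appendix \ref{example} justifies the warning below and plays no part in the proof.

\subsection{Notation}

We write $\circ$ for vertical composition, $\ast$ for horizontal composition and $I_A$ for identity 1-morphisms. We abbreviate $A\bp B$ to $AB$, and $I_A\bp f\bp I_B$ to $AfB$. As in \cite{Oso}, categories, including the categories of morphisms of a bicategory, are enriched over simplicial sets. Structure cells are $0$-simplices, and equations and full faithfulness are understood in each simplicial degree.

\subsection{Warning!}

Definition 3.1 of \cite{Oso} displays three equations for the braiding, and the remark after it declares the notion to be a special case of a symmetric monoidal bicategory. It is described in the same way in \cite[\S 2.1]{GO}. We follow that reading, so the usual axioms of a symmetric monoidal bicategory are in force. They do not follow from the three equations, and with the three equations alone the theorem is false (Proposition \ref{counter}).

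\subsection{Acknowledgements}

Shulman \cite{Shu} obtains symmetric monoidal bicategories from symmetric monoidal double categories, and argues that the latter are easier to handle. We run his construction backwards, using Ehresmann's squares (quintets) and the standard replacement of objects by words. The 1-morphisms and 2-morphisms that result have the same form as those of \cite{Oso}. Proposition \ref{coh} is in essence a case of \cite[Theorem 1.8]{GO}, with a different proof. Lemma \ref{paths} is close to the criterion of Elias and Williamson \cite{EW} for a Coxeter group to act on a category. Recording the failure of coherence by cocycles is an idea of Eilenberg and Mac Lane, used one dimension lower in \cite{JS}.

\section{Background}\label{back}

\subsection{Bicategories}

Our reference is \cite{JY}. Transformations are pseudonatural, and a pseudofunctor is \emph{normal} if it preserves identities strictly. As usual, the coherence theorems for bicategories and pseudofunctors allow us to leave their constraints out of formulas.

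A \emph{square} $f\to f'$ with \emph{sides} $g,h$ is a 2-morphism $h\ast f\To f'\ast g$. Squares $f\to f'$ and $f'\to f''$ can be \emph{stacked}, and two squares with a common side can be \emph{juxtaposed}. A pseudofunctor preserves both kinds of pasting, up to its constraints on the outer edges. The naturality cell of a transformation $\eta\colon F\to G$ at $f\colon A\to B$ is a square $\eta^2_f\colon Ff\to Gf$ with sides $\eta_A,\eta_B$. For a square $\alpha\colon f\to f'$ with sides $g,h$, the naturality and composition axioms for $\eta$ say that the stacks
\begin{equation}\label{cube}
Ff\xrightarrow{F\alpha}Ff'\xrightarrow{\eta^2_{f'}}Gf'
\qquad\text{and}\qquad
Ff\xrightarrow{\eta^2_f}Gf\xrightarrow{G\alpha}Gf'
\end{equation}
agree once their sides are matched by $\eta^2_g$ and $\eta^2_h$.

The \emph{classifying space} $|\bN\cB|$ of a bicategory is the realization of its 2-nerve \cite{LP}, whose $k$th level is the category of normal pseudofunctors $[k]\to\cB$ and icons. It is functorial for normal pseudofunctors, preserves finite products, and is the usual classifying space when $\cB$ is an ordinary category.

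\begin{lem}\label{lift}
Let $p\colon\cB\to\cC$ be a strict functor of bicategories that is surjective on objects. Suppose that each $\cB(X,Y)\to\cC(pX,pY)$ is surjective on objects and fully faithful. Then $p$ is a biequivalence and $|\bN p|$ is a homotopy equivalence.
\end{lem}

\begin{proof}
To lift a normal pseudofunctor along $p$, choose any lifts of its values on objects and 1-morphisms, keeping identities. Its values on 2-morphisms and its constraints then lift uniquely, and the axioms hold by faithfulness. Lifting $\id_\cC$ gives $j$ with $pj=\id$. Let $J$ be the groupoid with two uniquely isomorphic objects. The composite $\cB\times J\to\cB\to\cC$ has a lift that restricts to $\id$ and $jp$ at the two ends. This provides both a natural equivalence and a homotopy.
\end{proof}

\subsection{$\Gamma$-spaces}

Let $Fin_*$ be the category of the pointed sets $\un n=\{0,\dots,n\}$. A \emph{$\Gamma$-space} is a functor $X$ from $Fin_*$ to spaces, and a \emph{$\Gamma$-bicategory} is a functor to the category $Bicat$ of bicategories and pseudofunctors. It is \emph{special} if all the Segal maps $X(\un n)\to X(\un 1)^n$ are weak equivalences, respectively biequivalences.

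\begin{thm}[{\cite[Prop. 1.4]{Seg}}]\label{segal}
If $X$ is a special $\Gamma$-space, the group completion $\Omega BX(\un1)$ of $X(\un1)$ is an infinite loop space.
\end{thm}

Let $(\cC,\oplus,0)$ be a permutative category with symmetry $\gamma$. We recall the category $K_n\cC$ of \cite{May,Seg}. An object consists of objects $c_S$ for $S\subseteq\{1,\dots,n\}$, with $c_\emp=0$, and isomorphisms $a_{S,T}\colon c_{S\cup T}\to c_S\oplus c_T$ for disjoint $S,T$. These are identities if $S$ or $T$ is empty, and satisfy
\begin{equation}\label{system}
(a_{S,T}\oplus\id)\,a_{S\cup T,U}=(\id\oplus a_{T,U})\,a_{S,T\cup U},
\qquad a_{T,S}=\gamma\, a_{S,T}.
\end{equation}
A morphism is a family $c_S\to c'_S$ commuting with the $a_{S,T}$, whose component at $\emp$ is the identity. We use three standard properties.

\begin{itemize}
\item[(K1)] The formula $(\theta_*c)_S=c_{\theta^{-1}S}$ makes $\un n\mapsto K_n\cC$ a functor on $Fin_*$, with $K_0\cC=*$ and $K_1\cC=\cC$.
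\item[(K2)] Call a strong symmetric monoidal functor \emph{normal} if its unit constraint is the identity. Such functors, and monoidal transformations between them, act componentwise on $K_n$. This makes $K_n$ a 2-functor, compatibly with the $\theta_*$. It preserves pullbacks of strict symmetric monoidal functors.
\item[(K3)] The functor $K_n\cC\to\cC^n$, $c\mapsto(c_{\{i\}})_i$, is surjective on objects and fully faithful.
\end{itemize}

The first two are immediate. For (K3), Mac Lane's coherence theorem shows that a tuple $(c_i)$ gives an object with $c_S=\bigoplus_{i\in S}c_i$ and the shuffles as the $a_{S,T}$. By \eqref{system} every object is isomorphic to one of these, and the morphisms between these are exactly the families $\bigoplus_{i\in S}f_i$.

\section{Statement of results}\label{results}

\begin{defn}\label{strict}
A \emph{strict symmetric monoidal bicategory} is a bicategory $\M$ with a strictly associative pseudofunctor $\bp\colon\M\times\M\to\M$, a strict unit $0$, and a transformation $\beta_{A,B}\colon AB\to BA$. We require equalities of transformations
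\begin{align*}
R_{A|B,C}&\colon\ (B\beta_{A,C})\ast(\beta_{A,B}C)=\beta_{A,BC},\\
L_{A,B|C}&\colon\ (\beta_{A,C}B)\ast(A\beta_{B,C})=\beta_{AB,C},\\
V_{A,B}&\colon\ \beta_{B,A}\ast\beta_{A,B}=I_{AB},
\end{align*}
which, read as modifications from left to right, make $\M$ a symmetric monoidal bicategory.
\end{defn}

Composition in $\M$ need not be strict, $\bp$ need not be a strict functor, and $\beta$ need not be strictly natural. In particular the constraints of $\bp$ give \emph{interchange} cells $(fB')\ast(Ag)\cong(A'g)\ast(fB)$, which may be nontrivial.

We recall what the last clause of the definition says \cite[\S12.1]{JY}. There are two evident 2-isomorphisms
$$(C\beta_{A,B})\ast(\beta_{A,C}B)\ast(A\beta_{B,C})\To(\beta_{B,C}A)\ast(B\beta_{A,C})\ast(\beta_{A,B}C).$$
The first, $Y_{A|B,C}$, is the naturality cell of $\beta$ at $(I_A,\beta_{B,C})$, conjugated by $R$. The second, $Y'_{A,B|C}$, is the inverse of the naturality cell at $(\beta_{A,B},I_C)$, conjugated by $L$. With whiskering and constraints omitted, among them one interchange in (A3), the axioms are:
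\begin{itemize}
\item[(A1)] $R_{A|BC,D}\circ R_{A|B,C}=R_{A|B,CD}\circ R_{A|C,D}$;
\item[(A2)] $L_{AB,C|D}\circ L_{A,B|D}=L_{A,BC|D}\circ L_{B,C|D}$;
\item[(A3)] $R_{AB|C,D}\circ(L_{A,B|D}\ast L_{A,B|C})=L_{A,B|CD}\circ(R_{A|C,D}\ast R_{B|C,D})$;
\item[(A4)] $Y_{A|B,C}=Y'_{A,B|C}$;
\item[(A5)] $V_{A,BC}\circ(L_{B,C|A}\ast R_{A|B,C})=V_{A,B}\circ V_{A,C}$, and\\
$V_{AB,C}\circ(R_{C|A,B}\ast L_{A,B|C})=V_{B,C}\circ V_{A,C}$;
\item[(A6)] $\beta_{A,B}\ast V_{A,B}=V_{B,A}\ast\beta_{A,B}$.
\end{itemize}

\begin{thm}[Osorno]\label{main}
For every strict symmetric monoidal bicategory $\M$ there is a special $\Gamma$-bicategory $\widehat\M$ with $\widehat\M(\un1)$ isomorphic to $\M$. Consequently the group completion of $|\bN\M|$ is an infinite loop space.
\end{thm}

The proof is in Section \ref{proofmain}. We now state the coherence result on which it relies.

Let $\cP$ be the free permutative category on the set of objects of $\M$. Its objects are finite words $x$ whose letters are objects of $\M$, and a morphism $x\to x'$ is a permutation carrying $x$ to $x'$. The product is concatenation, the unit is the empty word $\emp$, and the symmetry is the block transposition $xy\to yx$. Write $[x]$ for the product in $\M$ of the letters of $x$. We drop the brackets in subscripts and whiskerings.

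A \emph{crossing} is a transposition $xaby\to xbay$ of two adjacent letters, and its \emph{value} is $x\beta_{a,b}y$. A \emph{path} is a sequence of composable crossings, and its value is the composite of theirs.

\begin{defn}
A \emph{model} of a morphism $\sigma\colon x\to x'$ of $\cP$ is a 1-morphism $g\colon[x]\to[x']$ together with a 2-isomorphism from $g$ to the value of a chosen path with composite $\sigma$.
\end{defn}

Models exist and are equivalences, and $I_{[x]}$ is a model of $\id_x$. A composite of models is a model, by concatenating paths. So is a product of models, through $g\bp h\cong(I\bp h)\ast(g\bp I)$.

\begin{prop}\label{coh}
One can choose a 2-isomorphism, called \emph{canonical}, between any two models of the same morphism, and make each $\beta_{x,y}$ a model of the block transposition, so that the following hold.
\begin{itemize}
\item[(a)] Canonical isomorphisms are closed under $\circ$, $\ast$ and $\bp$. The constraints of $\M$ and of $\bp$ at models are canonical, as are the identities expressing that $\bp$ is associative and unital.
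\item[(b)] The components of $R$, $L$, $V$ at words, and those of $\beta^2$ at pairs of models, are canonical.
\item[(c)] The canonical isomorphisms $\beta_{x,\emp}\cong I_{[x]}\cong\beta_{\emp,x}$ depend only on the object $[x]$. Moreover $I_0\ast I_0=I_0$, and the constraints of $\M$ at $I_0$ are identities.
\end{itemize}
\end{prop}

This is proved in Section \ref{proofcoh}.

\begin{rmk}
That $R$, $L$, $V$ are identities is used only for the last sentence of (c), which is automatic in a 2-category. The proof therefore also applies to symmetric Gray monoids with arbitrary invertible $R$, $L$, $V$.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The category of squares}

Choose a model $[\sigma]$ of each morphism $\sigma$ of $\cP$, with $[\id_x]=I_{[x]}$. An object of $\cQ$ is a triple $(x,f,y)$ consisting of two words and a 1-morphism $f\colon[x]\to[y]$. A morphism $(x,f,y)\to(x',f',y')$ consists of morphisms $\sigma\colon x\to x'$ and $\tau\colon y\to y'$ of $\cP$ and a square $f\to f'$ with sides $[\sigma],[\tau]$.

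A square whose sides are arbitrary models of $\sigma$ and $\tau$ also determines such a morphism, through the canonical isomorphisms. Thus we have the rule
\begin{equation}\label{rule}
\textit{canonical isomorphisms on the sides of a square can be ignored.}
\end{equation}
By Proposition \ref{coh}(a), stacking makes $\cQ$ a category. Taking $x$ and $y$ gives functors $s,t\colon\cQ\to\cP$. The fiber of $(s,t)$ over $(x,y)$ is isomorphic to $\M([x],[y])$. Since models are equivalences, $(s,t)$ lifts isomorphisms: given $(x,f,y)$, $\sigma$ and $\tau$, there is an isomorphism over $(\sigma,\tau)$ from $f$ to $[\tau]\ast f\ast[\sigma^{-1}]$.

Composition in $\M$, together with juxtaposition of squares, gives a functor $\ast\colon\cQ\times_\cP\cQ\to\cQ$. The identity 1-morphisms give a functor $I\colon\cP\to\cQ$. The associativity and unit constraints of $\M$ are natural for all squares, since pasting is associative and unital.

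\begin{lem}\label{squares}
The product $\bp$ makes $\cQ$ a permutative category, and $s,t$ are strict symmetric monoidal. The functors $\ast$ and $I$ are normal symmetric monoidal, and the associativity and unit constraints of $\M$ are monoidal transformations. The components of all these constraints are sent to identities by $s$ and $t$.
\end{lem}

\begin{proof}
Put $(x,f,y)\bp(x',f',y')=(xx',f\bp f',yy')$, and define the product of morphisms by applying the pseudofunctor $\bp$ to squares. This preserves stacking and identities up to constraints on the sides, so it is a functor by \eqref{rule}. It is strictly associative, with strict unit $(\emp,I_0,\emp)$, because the same holds for the pseudofunctor.

The symmetry is the square $\beta^2_{f,f'}\colon f\bp f'\to f'\bp f$. It is natural by \eqref{cube}, since the cells that match the sides are components of $\beta^2$ at models. The modification axiom for $V$ says that the symmetry is an involution, and that for $R$ says that it satisfies the hexagon identity, up to components of $V$ and $R$ on the sides. By Proposition \ref{coh}(b), rule \eqref{rule} applies in all three cases. So $\cQ$ is permutative and $s,t$ are strict.

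The monoidal constraints of $\ast$ and $I$ are the constraints of the pseudofunctor $\bp$,
$$(g\ast f)\bp(g'\ast f')\cong(g\bp g')\ast(f\bp f'),\qquad I\bp I\cong I,$$
regarded as squares with identity sides. Each remaining assertion is now a hypothesis on $\M$.
\begin{itemize}
\item These constraints are natural because $\bp$ preserves pasting.
\item They are associative because the pseudofunctors $\bp(\bp\times\id)$ and $\bp(\id\times\bp)$ are equal.
\item They are normal because $0$ is a strict unit, given Proposition \ref{coh}(c).
\item They commute with the symmetry by the composition and unit axioms for the transformation $\beta$.
\item The constraints of $\M$ are monoidal by the associativity and unit axioms for the pseudofunctor $\bp$, and by Proposition \ref{coh}(c) at the unit object.\qedhere
\end{itemize}
\end{proof}

\subsection{The $\Gamma$-bicategory}

Apply $K_n$ to this structure. By (K2) we obtain functors
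$$s,t\colon K_n\cQ\to K_n\cP,\qquad I\colon K_n\cP\to K_n\cQ,\qquad
\ast\colon K_n\cQ\times_{K_n\cP}K_n\cQ\to K_n\cQ,$$
with associativity and unit isomorphisms lying over identities. Let $\widetilde\M(\un n)$ have the objects of $K_n\cP$, and let its category of morphisms from $X$ to $X'$ be the fiber of $(s,t)$ over $(X,X')$. The pentagon and triangle axioms hold because they hold in $\M$ for each component. Hence $\widetilde\M(\un n)$ is a bicategory. By (K1) and (K2), $\widetilde\M$ is a $\Gamma$-bicategory in which every $\theta_*$ is a strict functor.

The bicategory $\widetilde\M(\un1)$ is $\M$ with each object $A$ repeated, once for every word $x$ with $[x]=A$. We remove the repetition. For $0\le i\le n$, let $x^i\in K_n\cP$ be the image of $x$ under the map $\un1\to\un n$ with $1\mapsto i$. Its components are $x$ and $\emp$, and its structure maps are identities.

Consider a 1-morphism or 2-morphism with source or target $x^i$, as a family of cells of $\M$. At that end, the sides of its squares are $I_{[x]}$ or $I_0$. The only canonical isomorphisms at that end which enter its equations, or its composites, are constraints at these identities and the isomorphisms of Proposition \ref{coh}(c). All of these depend only on $[x]$. So if $[x]=[y]$, the objects $x^i$ and $y^i$ have the same categories of morphisms to and from every object, with the same identities and compositions.

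Let $\widehat\M(\un n)$ be obtained by identifying all such pairs of objects, leaving the categories of morphisms unchanged. The functor $\theta_*$ sends $x^i$ to $x^{\theta(i)}$ and reindexes families of cells, so it respects the identification. Thus $\widehat\M$ is a $\Gamma$-bicategory, and $\widehat\M(\un1)\cong\M$.

\subsection{The Segal maps}

We check that $p\colon\widehat\M(\un n)\to\M^n$ satisfies the hypotheses of Lemma \ref{lift}. It is surjective on objects by (K3) for $\cP$. Fix $X,X'\in K_n\cP$.

Let $F,G\colon X\to X'$ be 1-morphisms. By (K3) for $\cQ$, a 2-morphism $pF\To pG$ extends uniquely to a morphism $F\to G$ of $K_n\cQ$. Its images under $s$ and $t$ are identities on singletons, so they are identities by (K3) for $\cP$. Hence $p$ is fully faithful on categories of morphisms.

Let 1-morphisms $f_i\colon[X_{\{i\}}]\to[X'_{\{i\}}]$ be given. By (K3) for $\cQ$, they are the singleton components of some $F\in K_n\cQ$. By (K3) for $\cP$, there are isomorphisms $sF\cong X$ and $tF\cong X'$ that are identities on singletons. Lift their $S$-components to an isomorphism $F_S\cong G_S$ in $\cQ$, taking the identity when $|S|\le1$, and transport the structure maps of $F$. The result is a 1-morphism $G\colon X\to X'$ with $pG=(f_i)$.

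By Lemma \ref{lift}, both $\widehat\M$ and the $\Gamma$-space $|\bN\widehat\M|$ are special. The multiplication they induce is $\bp$, since a pair $(f,g)$ has a lift to $\widehat\M(\un2)$ whose $\{1,2\}$-component is $f\bp g$. Theorem \ref{segal} completes the proof.\qed

\section{Proof of Proposition \ref{coh}}\label{proofcoh}

\subsection{Paths}

Fix a word and regard its letters as distinct. Its orderings are the vertices of a graph whose edges are the crossings. A crossing followed by its reverse can be cancelled using $V$. The order of such cancellations does not matter, because the only way for two of them to overlap is covered by (A6). We therefore treat a crossing and its reverse as inverse to each other.

A \emph{face} of the graph is a quadrilateral spanned by two disjoint crossings, or a hexagon obtained by permuting three adjacent letters. A \emph{filling} of a face is a 2-isomorphism between the values of the two routes around it from one vertex to another. Whiskering by crossings turns a filling for one pair of vertices into a filling for any other pair, and we identify fillings related in this way.

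We fill each quadrilateral by the interchange cell. For a hexagon on letters $a,b,c$ there are six candidates $Y_{a|b,c}$, one for each ordering, and they all agree. Indeed, $Y_{a|b,c}=Y_{a|c,b}$ by the naturality of $\beta^2$ with respect to the 2-morphism $V_{b,c}$. Next, the modification axiom for $V$ says that the naturality cells of $\beta$ at $(I_c,\beta_{a,b})$ and at $(\beta_{a,b},I_c)$ are inverse under stacking, after cancellation by $V_{c,ab}$ and $V_{c,ba}$. By (A5) these cancellations can be made one crossing at a time, so $Y'_{a,b|c}=Y_{c|a,b}$. Now (A4) gives $Y_{a|b,c}=Y_{c|a,b}$, and a transposition and a 3-cycle generate $\Sigma_3$. We use this common filling, whiskered by the remaining letters.

\begin{lem}\label{paths}
Any two paths with the same endpoints are related by a sequence of moves across faces and insertions or cancellations of inverse crossings. The resulting 2-isomorphism between their values does not depend on the sequence.
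\end{lem}

\begin{proof}
The first statement is the Coxeter presentation of the symmetric group. We prove the second by induction on the number of letters. With at most one letter there are no edges.

Single out a letter $a$. For an ordering $w=xay$, let
$$c_w=x\beta_{a,y}\colon[xay]\to[xya]$$
be the equivalence that moves $a$ to the end. It is a transformation in the variables $[x],[y]$. For a path $p\colon w\to w'$, let $\bar p$ be the path obtained by deleting $a$. We define
$$\kappa_p\colon c_{w'}\ast p\To(\bar p\,a)\ast c_w$$
by pasting one cell for each crossing. For a crossing inside $x$ or $y$ we use the naturality cell of $c$. For a crossing $xaby\to xbay$ we use $xR_{a|b,y}$, and for its reverse we use the whiskered inverse of that cell. Then $\kappa$ respects the cancellation of inverse crossings.

Let $m\colon p\To q$ be the filling of a face. Deleting $a$ leaves either a face, with filling $\bar m$, or an edge, in which case we put $\bar m=\id$. We claim that
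\begin{equation}\label{prism}
\kappa_q\circ(c_{w'}\ast m)=\bigl((\bar m\,a)\ast c_w\bigr)\circ\kappa_p.
\end{equation}
It suffices to check this for one pair of vertices on each face. There are three cases.

\emph{No crossing of the face involves $a$.} Then $m$ and $\bar m\,a$ are the images of a single 2-morphism of $\M\times\M$ under the source and target pseudofunctors of $c$. Equation \eqref{prism} is the naturality of $c$.

\emph{The face is a quadrilateral with an edge $xaby\to xbay$.} Its other crossing lies in $x$ or in $y$, and $m$ is the naturality cell of $x\beta_{a,b}y$ at that crossing. Equation \eqref{prism} says that $xR_{a|b,y}$ is a modification in $[x]$ and $[y]$.

\emph{The face is a hexagon on $a,b,d$.} Take $w=xabdy$, $w'=xdbay$ and $m=xY_{a|b,d}y$. By (A1), the two cells of $\kappa$ along $xabdy\to xbady\to xbday$ paste to $R_{a|bd,y}\circ R_{a|b,d}$, and likewise with $b$ and $d$ exchanged. The factors $R_{a|b,d}$ and $R_{a|d,b}$ cancel against those in the definition of $Y$. What remains of \eqref{prism} is the modification axiom for $R_{a|-,y}$ at the 1-morphism $\beta_{b,d}$.

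Now let $m\colon p\To p$ come from a closed sequence of moves. Then \eqref{prism} holds with $\bar m$ coming from a closed sequence on fewer letters, so $\bar m=\id$ by induction. Hence $c_{w'}\ast m=\id$, and $m=\id$ because $c_{w'}$ is an equivalence.
\end{proof}

Define the canonical isomorphism between two models to be the one that Lemma \ref{paths} gives between their paths. Closure under $\circ$ and $\ast$ is clear. Closure under $\bp$ follows because whiskering by a word takes fillings to fillings. On paths, the composition constraint of $\bp$ becomes a pasting of interchanges of crossings, and the other cells listed in (a) become identities. This proves (a).

\subsection{Block transpositions}

The 1-morphism $\beta_{a,b}$ for two letters is already a model. For a letter $a$ and longer words $y$, we make $\beta_{a,y}$ a model inductively, by declaring $R_{a|b,z}$ canonical whenever $b$ is a letter and $z\ne\emp$. Since $\beta_{a,\emp}$ is an equivalence, $R_{a|\emp,\emp}=\beta_{a,\emp}\ast u$ for a unique 2-isomorphism $u\colon\beta_{a,\emp}\To I$. This makes $\beta_{a,\emp}$ a model for which $R_{a|\emp,\emp}$ is canonical. For every $y$ we then extend to all $\beta_{x,y}$ in the same way, by making $L_{\emp,\emp|y}$ and the $L_{a,z|y}$ with $z\neq\emp$ canonical.

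Let $\alpha\colon g\To g'$ be a 2-isomorphism between models of one morphism $x\to x'$. As $g$ is an equivalence, $\alpha$ is the canonical isomorphism composed with $g\ast d$ for a unique $d$ in the abelian group $\operatorname{Aut}(I_{[x]})$. Call $d$ the \emph{defect} of $\alpha$. Defects add under $\circ$. By (a), whiskering by a word or a model acts on defects through a homomorphism, which is the identity for the empty word and for models of identity morphisms. We leave these homomorphisms out of the notation, and cancel terms only where they are identities.

Write $r,\ell,v$ for the defects of $R,L,V$. Axioms (A1)--(A3) give
\begin{align}
r(x|yz,w)+r(x|y,z)&=r(x|y,zw)+r(x|z,w),\label{d1}\\
\ell(xy,z|w)+\ell(x,y|w)&=\ell(x,yz|w)+\ell(y,z|w),\label{d2}\\
r(xy|z,w)+\ell(x,y|z)+\ell(x,y|w)&=\ell(x,y|zw)+r(x|z,w)+r(y|z,w).\label{d3}
\end{align}
Take $x$ to be a letter $a$ in \eqref{d1}. The cases $y=z=\emp$ and $z=w=\emp$ give $r(a|\emp,w)=0$ and $r(a|y,\emp)=0$. The case where $y$ is a letter $b$ then gives $r(a|bz,w)=r(a|z,w)$. By induction, $r(a|-,-)=0$. The same argument with \eqref{d2} shows that $\ell=0$ everywhere.

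Now \eqref{d3} says that $r$ is additive in its first variable. An additive function of a word that vanishes on letters vanishes on all words, the empty one included, so $r=0$. By (A5), $v$ is then additive in each variable. It vanishes on pairs of letters, so $v=0$.

Consider next the cell $\beta^2_{I_{[x]},h}$ for a model $h$. By the axioms for a transformation, it suffices to treat the case where $h$ is a single crossing. Since $L$ is a modification and $\ell=0$, the defect is additive in $x$, so we may take $x$ to be a letter $a$. Since $R$ is a modification and $r=0$, we may discard the letters that $h$ does not move, and take $h=\beta_{b,d}$. Up to components of $R$, the cell is now the filling $Y_{a|b,d}$, so it is canonical. The modification axiom for $V$ then shows that $\beta^2_{g,I}$ is canonical, and the composition axiom for $\beta$ gives the same for $\beta^2_{g,h}$. This proves (b).

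\subsection{The unit}

Let $u\colon\beta_{x,\emp}\To I_{[x]}$ be canonical. By (a) and (b), $R_{x|\emp,\emp}=\beta_{x,\emp}\ast u$. This determines $u$ from $R_{[x]|0,0}$, so $u$ depends only on $[x]$. The same argument with $L$ treats $\beta_{\emp,x}$.

Finally, since $R$ and $V$ are equalities, $\beta_{0,0}=\beta_{0,0}\ast\beta_{0,0}=I_0$. Let $\lambda\colon I_0\ast I_0\To I_0$ be the left unit constraint, which equals the right one, and take $x=\emp$. Comparing canonical isomorphisms gives
$$u\circ R_{0|0,0}=V_{0,0}=\lambda\circ(u\ast u).$$
As $R$ and $V$ are identities, $u=\id$ and hence $\lambda=\id$. The associativity constraint at $I_0$ is then the identity by the triangle axiom. This proves (c).\qed

\appendix
\section{The three equations are not enough}\label{example}

\begin{prop}\label{counter}
There is a 2-category $\M$, with a strictly associative and unital 2-functor $\bp$ and a transformation $\beta$ satisfying the equalities $R$, $L$, $V$, that is not isomorphic to the first level of any special $\Gamma$-bicategory.
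\end{prop}

In this situation every axiom other than (A4) holds trivially, so it is (A4) that fails.

\begin{proof}
Let $D=\langle s_1,s_2\mid s_1^2,s_2^2\rangle$ and $t=s_2s_1$. The map $D\to\Sigma_3$ with $s_i\mapsto(i\ \,i+1)$ has kernel $\langle t^3\rangle$. Let $D$ act on $\mathbb Z^3$ by permuting the coordinates and multiplying by the sign. Define a 2-category $\mathcal G$ with one object, whose 1-morphisms are the elements of $D$ and whose 2-morphisms $g\To t^{3k}g$ are the vectors with coordinate sum $k$. Vertical composition is addition, and $e\ast e'=e+g\cdot e'$ when $e$ has source $g$.

The objects of $\M$ are the ordered sets $\{1,\dots,n\}$ for $n\geq0$. A 1-morphism is a partial injection $f$ together with, for each three-element subset $T$ of its domain, a lift $f_T\in D$ of the permutation by which $f$ reorders $T$. There are 2-morphisms only between 1-morphisms with the same partial injection, and they are the families $f_T\To f'_T$ in $\mathcal G$. Composition is given by $(g\ast f)_T=g_{fT}f_T$, and likewise for 2-morphisms. Let $\bp$ be ordered disjoint union. On a triple that meets both summands we use the lift lying in $\{1,s_1,s_2\}$ and the zero 2-morphism. This is a strictly associative and unital 2-functor.

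Let $\beta$ be the block transposition, with the following data.
\begin{itemize}
\item On a triple with exactly one point in the first summand, the lift is $t$ and the naturality cell $ts_2\To s_1t$ is $(0,0,-1)$.
\item On a triple with exactly two points there, the lift is $t^{-1}$ and the naturality cell $t^{-1}s_1\To s_2t^{-1}$ is $(1,0,0)$.
\end{itemize}
All other lifts and naturality cells are trivial. The composition axiom holds because $s_1$ negates $(0,0,-1)$ and $s_2$ negates $(1,0,0)$. The equality $V$ holds because $t\cdot(1,0,0)=(0,0,1)$. On a triple meeting all three summands, both sides of $R$ have lift $t$ and zero naturality cells. On any other triple, one factor on the left of $R$ is trivial and the other agrees with the right side. So $R$ holds, and $L$ follows by taking inverses.

Suppose that $\cX$ is a special $\Gamma$-bicategory with $\cX(\un1)=\M$. Let $\mu\colon\cX(\un3)\to\M$ be induced by the fold map, and let $U\in\M$ come from an object of $\cX(\un0)$. On isomorphism classes of 1-morphisms, $\mu$ and an inverse of the Segal map give a functor $\Phi$ of three variables with $\Phi(-,U,U)\cong\id$. Let $A$ have one more element than $U$. Choose partial injections $i\colon U\to A$ and $j\colon A\to U$ with $ji=\id$, and put $q=ij\ne\id$.

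Consider the bicategory of objects of $\cX(\un3)$ equipped with an equivalence from their image in $\M^3$ to $(A,A,A)$. It is biequivalent to a point. A 3-cycle $\rho$ acts on it, and $\mu\rho=\mu$. Choose in it an object $X$, a 1-morphism $h\colon X\to\rho X$, and the unique 2-isomorphism $\varepsilon\colon I\To\rho^2h\ast\rho h\ast h$. By uniqueness, $h\ast\varepsilon=\rho\varepsilon\ast h$. Applying $\mu$, we obtain in $\M$ a 1-morphism $g$ and a 2-morphism
$$e\colon I\To g^3\qquad\text{with}\qquad g\ast e=e\ast g.$$

Conjugation by $g$ cyclically permutes the arguments of $\Phi(f_1,f_2,f_3)$, for endomorphisms $f_k$ of $A$. If the permutation underlying $g$ were trivial, we would have $\Phi(\id,q,q)=\Phi(q,\id,q)$. Composing with $\Phi(\id,j,j)$ and $\Phi(\id,i,i)$ would then give $q=\id$. So that permutation has order three, and it has an orbit $T$ with three elements. Then $g_T=t^k$ with $3\nmid k$, and $e_T$ has coordinate sum $k$. But $g\ast e=e\ast g$ says that $g_T\cdot e_T=e_T$, so the three coordinates of $e_T$ are equal. This is a contradiction.
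\end{proof}

\end{document}
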